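\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\KL}{KL}
\newcommand{\Ent}{\mathsf H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cX}{\mathcal X}

\begin{document}
\title{On the Rate of Convergence of Garsia Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $H_n$ be the entropy of the $n$th partial sum of a Bernoulli
convolution with algebraic parameter $\beta$. We show that the increments
$H_n-H_{n-1}$ give the Garsia entropy $H$ and the Hausdorff dimension with
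error $O(e^{-cn/\log n})$, for every algebraic $\beta$ and every bias. The
previously known error, for $H_n/n$, was $O((\log n)/n)$. For an algebraic
unit we prove that $H_n-nH$ is bounded if and only if $H$ is smaller than
the logarithm of the Mahler measure of $\beta$.
\end{abstract}

\section{Introduction}

Let $\beta\in(1,2)$ and $p\in(0,1)$, and let $a_i$ be independent digits,
equal to $0$ with probability $p$ and to $1$ otherwise. The law
$\nu_{\beta,p}$ of $\sum_{i\ge1}a_i\beta^{-i}$ is called a Bernoulli
convolution. We write $\nu_\beta$ when $p=1/2$. One would like to know the
dimension of this measure, and in particular when it is less than one.

For Pisot numbers $\beta$, Erd\H os \cite{Erdos} showed that $\nu_\beta$ is
singular, and Garsia \cite{Garsia63} used the entropy now named after him
to show that its dimension is less than one. Hochman \cite{Hochman} proved
that the Garsia entropy determines the dimension for every algebraic
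$\beta$, and Varj\'u \cite{Varju} proved that $\dimH\nu_\beta=1$ for
transcendental $\beta\in(1,2)$. What remains is to understand the Garsia
entropy of algebraic numbers.

Akiyama, Feng, Kempton and Persson \cite{AFKP} showed that the limit
defining this entropy converges at the rate $O((\log n)/n)$, and at the
rate $O(1/n)$ if $\beta$ is \emph{hyperbolic}, that is, has no Galois
conjugate of modulus one. Efficient numerical bounds were later given in
\cite{HKPS,FF,KPV}, but we know of no improvement of the general rate.

The Garsia entropy is at most $\log M_\beta$, where $M_\beta$ is the Mahler
measure. Breuillard and Varj\'u \cite{BV} proved that the inequality is
strict for hyperbolic units. For other units the question of equality is
open in general, see \cite{Survey}. For a Salem number it asks whether the
dimension is one. Very recently $\nu_\beta$ was shown to be singular for
quartic Salem numbers \cite{OpenAI}, and Cheng, Fang, Ma and Zhang
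\cite{CFMZ} proved that its dimension is then less than one.

In this article we obtain an almost exponential rate of convergence for
all algebraic $\beta$. We also show that equality with $\log M_\beta$ is
exactly what makes the error term of \cite{AFKP} unbounded.

\subsection{Statement of Results}

Let $\PP$ be the law of the digits $(a_i)_{i\in\ZZ}$. For a finite set
$I\subset\ZZ$ put $S_I=\sum_{i\in I}a_i\beta^{-i}$, and let $S_n=S_{[1,n]}$.
Writing $\Ent$ for Shannon entropy, we define
\[
H_n=\Ent(S_n),\qquad h_n=H_n-H_{n-1},\qquad
H=H(\beta,p)=\lim_{n\to\infty}\frac{H_n}{n},
\]
with $H_0=0$. The number $H$ is the Garsia entropy. For algebraic $\beta$,
Hochman's theorem (see also \cite{BV}) states that
\begin{equation}\label{hochman}
\dimH\nu_{\beta,p}=\min\{1,H/\log\beta\}.
\end{equation}

Let $\beta=\beta^{(1)},\dots,\beta^{(d)}$ be the conjugates of $\beta$, let
$l$ be the number of those with modulus one, and put
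\[
K_\beta=\prod_{|\beta^{(j)}|\ne1}\bigl||\beta^{(j)}|-1\bigr|^{-1}.
\]
The Mahler measure $M=M_\beta$ is the product of
$\prod_j\max\{1,|\beta^{(j)}|\}$ and the leading coefficient of the minimal
polynomial of $\beta$ over $\ZZ$. The main theorem of \cite{AFKP} says that
for an algebraic integer $\beta$,
\begin{equation}\label{afkp}
0\le H_n-nH\le l\log(n+1)+\log(1+2^dK_\beta).
\end{equation}

\begin{theorem}\label{thm1}
Let $\beta\in(1,2)$ be algebraic and let $p\in(0,1)$. There are $C,c>0$
such that for all $n\ge2$,
\[
0\le\min\{h_n,\log M_\beta\}-H\le Ce^{-cn/\log n}
\]
and
\[
0\le\min\{1,h_n/\log\beta\}-\dimH\nu_{\beta,p}\le Ce^{-cn/\log n}.
\]
If $\beta$ is hyperbolic, both bounds hold with $Ce^{-cn}$.
\end{theorem}

An exponential rate is the best one can hope for, see
Example~\ref{golden}.

If $\beta$ is not a unit, then distinct words have distinct sums and
$M\ge2$. Thus $H_n=nH$ and $H\le\log M$, and there is nothing to prove. For
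units, Theorem~\ref{thm1} comes from the following dichotomy.

\begin{theorem}\label{thm2}
Let $\beta>1$ be an algebraic unit and let $p\in(0,1)$.
\begin{enumerate}
\item If $H<\log M_\beta$, there are $D\ge0$ and $C,c>0$ such that
\[
|H_n-nH-D|\le Ce^{-cn/\log n}\qquad(n\ge2).
\]
If $\beta$ is hyperbolic, the bound holds with $Ce^{-cn}$.
\item If $H=\log M_\beta$, then $H_n-nH\to\infty$.
\end{enumerate}
\end{theorem}

Part 1 applies, for example, whenever $M_\beta>2$. By \cite{CFMZ} it also
applies to the quartic Salem numbers with $p=1/2$. Since $M_\beta=\beta$
for Salem numbers, \eqref{hochman} gives the following criterion.

\begin{cor}
If $\beta\in(1,2)$ is a Salem number, then $\dimH\nu_{\beta,p}<1$ if and
only if the sequence $H_n-nH$ is bounded.
\end{cor}

The constants above are not explicit. We therefore add a much easier
explicit bound, which halves the coefficient of the logarithm in
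\eqref{afkp} and covers both cases of Theorem~\ref{thm2}.

\begin{theorem}\label{thm3}
For every algebraic unit $\beta>1$, every $p\in(0,1)$ and every $n\ge1$,
\[
0\le H_n-nH\le\frac l2\log\bigl(22(n+1)\bigr)+\log(1+K_\beta).
\]
\end{theorem}

As in \cite{AFKP}, we view two words with the same sum as a path in a
graph, which may be infinite when $l>0$. In Section~\ref{sec:far} we show
that if $H<\log M$, then such a path is unlikely to stay far from the
origin. In Section~\ref{sec:meet} we deduce that it soon returns to the
origin, and that this controls $h_n-H$. Section~\ref{sec:max} proves part 2
of Theorem~\ref{thm2} by a separate spectral argument.

Several ideas have precedents. Lindenstrauss and Schmidt \cite{LS} proved
that singular invariant measures of totally irreducible non-hyperbolic
toral automorphisms have finite conditional measures on central leaves.
This is a qualitative relative of Section~\ref{sec:far}, although we do not
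use it. The summation over skeletons in Lemma~\ref{tight} resembles coarse
graining for directed polymers \cite{Lacoin}. Lemma~\ref{sync} is a form of
Kaijser's condition for hidden Markov chains \cite{Kaijser}, and the
hyperbolic case of our rate needs only arguments of that familiar kind.

\section{Preliminary Results}

From now on $\beta>1$ is a unit with minimal polynomial
$\sum_{i=0}^dc_it^i$, and $q=\min\{p,1-p\}$. The letters $C,c$ denote
positive constants which may change from line to line. They never depend on
the lengths $n,N$ or on the distance $R$ used below. We write $P_I$ and
$P_n$ for the laws of $S_I$ and $S_n$, and we put $D_n=H_n-nH$.

The identities in the next lemma are standard for random walks
\cite{KV}.

\begin{lemma}\label{entropy}
We have $\Ent(a_1\mid S_n)=H_1-h_n$, and $h_n$ decreases to $H$. The
sequence $D_n=\sum_{k\le n}(h_k-H)$ is non-decreasing, and
$D_n=\lim_{N\to\infty}\Ent(S_n\mid S_N)$.
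\end{lemma}

\begin{proof}
Since $S_n$ and $S_N-S_n$ are independent, we have
$\Ent(S_n\mid S_N)=H_n+H_{N-n}-H_N$. Taking $n=1$ gives the first claim.
As $(S_n)$ is a Markov chain, $\Ent(a_1\mid S_n)$ is non-decreasing. Hence
$h_n$ decreases, necessarily to $H$, and the other claims follow.
\end{proof}

Let $\KK=\QQ(\beta)\otimes\mathbb R$. An element $y\in\KK$ has a coordinate
$y^{(j)}$ for each conjugate $\beta^{(j)}$, and we put
$\|y\|=\max_j|y^{(j)}|$ and $\Tr y=\sum_jy^{(j)}$. We write
$y=y^u+y^c+y^s$ for the parts of $y$ on which $|\beta^{(j)}|$ is greater
than, equal to and less than one, and $\KK=\KK^u\oplus\KK^c\oplus\KK^s$
accordingly. Both
\[
\Lambda=\ZZ[\beta]\qquad\text{and}\qquad
\Lambda^*=\{\alpha\in\QQ(\beta):\Tr(\alpha\Lambda)\subset\ZZ\}
\]
are lattices in $\KK$ preserved by multiplication by $\beta^{\pm1}$. Fix a
positive integer $\Delta$ with $\Delta\Lambda^*\subset\Lambda$.

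The next two lemmas are forms of Garsia's separation argument
\cite{Garsia62}, see also \cite{AFKP}.

\begin{lemma}\label{liouville}
Let $0\ne y\in\Delta^{-2}\Lambda$. Then $\|y^{-1}\|\le C\|y\|^{d-1}$. If
$\|y\|\le B$ and $\|\beta^ty\|\le B$ for some $t\ge0$, then $M^t\le CB^d$.
\end{lemma}

\begin{proof}
We have $\prod_j|y^{(j)}|\ge\Delta^{-2d}$, which gives the first claim.
Under the second hypothesis this product is at most $B^dM^{-t}$.
\end{proof}

A \emph{path} is a finite sequence $(x_k)$ in $\Lambda$ with
$x_k-\beta x_{k-1}\in\{-1,0,1\}$. It is a path \emph{along} a word $a$ if
$x_k=\beta x_{k-1}+b_k-a_k$ for some digits $b_k\in\{0,1\}$. In that case
\begin{equation}\label{block}
\sum_{i=1}^r(b_{k+i}-a_{k+i})\beta^{-i}=\beta^{-r}x_{k+r}-x_k.
\end{equation}
Two words with $S_N(a)=S_N(b)$ give the path $x_k=\beta^k(S_k(b)-S_k(a))$
from $0$ to $0$. Let
\[
V=\Bigl\{x\in\Lambda:|x^{(j)}|\le\bigl||\beta^{(j)}|-1\bigr|^{-1}
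\text{ whenever }|\beta^{(j)}|\ne1\Bigr\}.
\]
The sets $V_R=\{x\in V:\|x^c\|\le R\}$ are finite, and so is $V$ if $l=0$.

\begin{lemma}\label{paths}
A path which starts and ends in $V$ stays in $V$. Every path satisfies
$\|x_k^c-\beta^kx_0^c\|\le k$.
\end{lemma}

\begin{proof}
The bound on a contracting coordinate passes from $x_{k-1}$ to $x_k$. The
bound on an expanding coordinate passes from $x_k$ to $x_{k-1}$. On
$\KK^c$, multiplication by $\beta$ is an isometry.
\end{proof}

The values of $\beta^nS_n$ are points of $\Lambda$ in a product of
intervals and discs whose radii are at least one and whose volume is at
most $Cn^lM^n$. Hence
\begin{equation}\label{count}
S_n\text{ takes at most }Cn^lM^n\text{ values},
\end{equation}
which gives the known inequality $H\le\log M$.

\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $Z=\beta^nS_n$. For each of the $l/2$ complex conjugate pairs on the
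unit circle, record the square containing $Z^{(j)}$ in a grid of side
$1/\sqrt2$. Let $\tilde Z$ be uniformly distributed in that square. Since
$Z^{(j)}$ has variance at most $n/4$,
\[
\EE|\tilde Z-\EE Z^{(j)}|^2\le(\sqrt n/2+1)^2\le\tfrac54(n+1).
\]
A planar distribution with second moment $v$ has differential entropy at
most $\log(\pi ev)$. So the recorded square has entropy at most
$\log(\frac52\pi e(n+1))\le\log(22(n+1))$.

Let $N\ge n$, and fix $S_N$ and all the recorded squares. The difference
$x$ of two distinct possible values of $Z$ lies in $V_1$, by
Lemma~\ref{paths}. Its algebraic norm is a non-zero integer, so
\[
\frac1{(\beta-1)K_\beta}\le|x^{(1)}|\le\frac1{\beta-1}.
\]
Hence $Z$ has at most $1+K_\beta$ possible values. This bounds
$\Ent(S_n\mid S_N)$, and Lemma~\ref{entropy} completes the proof.
\end{proof}

\section{Paths Far from the Origin}\label{sec:far}

In this section we assume that $l>0$ and $H<\log M$. We measure the
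overlap of $P_m$ with a translate of itself by
\[
A_m(\gamma)=\sum_s\sqrt{P_m(s)P_m(s+\gamma)}.
\]

\begin{prop}\label{far}
There are $R_0,\delta>0$ with the following property. If $x\in V$,
$R=\|x^c\|>R_0$ and $m=m(x):=\lceil(\log R)^2\rceil$, then
\[
\sum_{x'\in V}A_m(\beta^{-m}x'-x)\le e^{-\delta m/\log R}.
\]
\end{prop}

The idea is that a large overlap makes a certain function on the torus
$\KK/\Lambda$ almost invariant under translation by the points
$\beta^kx^c$. The entropy gap makes this function very concentrated, and
the arithmetic of $\beta$ shows that the two properties are incompatible.

Fix $\varepsilon>0$ and $n_0$ with $H_{n_0}<n_0(\log M-2\varepsilon)$.
Throughout the section $R$ is large, $m=\lceil(\log R)^2\rceil$ and
\[
r=\lceil(4d/\varepsilon)\log m\rceil.
\]
Note that $M^r$ is bounded by a fixed power of $\log R$.

\subsection{A function on the torus}

Let $B\colon\KK\to\KK$ be multiplication by $\beta^{-r}$ on $\KK^u$ and the
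identity on $\KK^c\oplus\KK^s$, so that $|\det B|=M^{-r}$. Fix a smooth
$\varphi\ge0$, supported in the unit ball of $\KK$, with
$\int\varphi^2=1$. Given a random variable $Y$ in $\KK$, let $W$ be
independent of $Y$ with density $\varphi^2$. Let $\Psi[Y]$ be the square
root of the density of
\[
Y+m^2BW\pmod\Lambda
\]
with respect to the Haar probability measure on $\KK/\Lambda$.

The squared Hellinger distance $\int(\sqrt f-\sqrt{f'})^2$ is jointly
convex, does not increase under Markov kernels, and is at most the relative
entropy $\KL$. Therefore
\begin{equation}\label{H1}
\|\Psi[Y]-\Psi[Y']\|_2^2\le\KL(Y\,\|\,Y').
\end{equation}
Since $\|\varphi(\cdot-v)-\varphi\|_2\le C\|v\|$, the same facts show that
if $Y'-Y\in\Lambda+B\{\|v\|\le s\}$ almost surely, then
\begin{equation}\label{H2}
\|\Psi[Y]-\Psi[Y']\|_2\le Cs/m^2.
\end{equation}

Put $\psi=\Psi[S_r^u]$, so that $\|\psi\|_2=1$. For $\alpha\in\Lambda^*$
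let $\hat\psi(\alpha)$ be its Fourier coefficient at the character
$y\mapsto e^{2\pi i\Tr(\alpha y)}$. Let
$\mathcal B=\{\alpha\in\Lambda^*:\|\alpha\|\le M^r\}$.

\begin{lemma}\label{fourier}
There is $\sigma>0$, independent of $R$, such that
$|\hat\psi(\alpha)|\le Ce^{-\sigma r}$ for all $\alpha$. Moreover
$\sum_{\alpha\notin\mathcal B}|\hat\psi(\alpha)|^2\le Cm^{-4}$.
\end{lemma}

\begin{proof}
Cutting $[1,r]$ into blocks of length $n_0$ bounds $-\log P_r(S_r)$ by a
constant plus a sum of $\lfloor r/n_0\rfloor$ independent, identically
distributed, bounded variables of mean $H_{n_0}$. By Hoeffding's
inequality, the set
\[
G=\{s:P_r(s)\ge M^{-r}e^{\varepsilon r}\}
\]
has $P_r(G)\ge1-Ce^{-cr}$. Let $\Omega$ be the image in the torus of the
union of the sets $s^u+m^2B\{\|v\|\le1\}$ over $s\in G$. Its Haar measure
satisfies
\[
|\Omega|\le C|G|m^{2d}M^{-r}\le Cm^{2d}e^{-\varepsilon r}
\le Ce^{-\varepsilon r/2},
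\]
and $\int_{\Omega^c}\psi^2\le Ce^{-cr}$. The Cauchy--Schwarz inequality on
$\Omega$ and on $\Omega^c$ gives
$|\hat\psi(\alpha)|\le\int\psi\le Ce^{-\sigma r}$.

By \eqref{H2}, $\|\psi(\cdot-v)-\psi\|_2\le CM^rm^{-2}\|v\|$. Letting
$v\to0$ along a basis of $\KK$ and using Parseval's identity, we get
$\sum\|\alpha\|^2|\hat\psi(\alpha)|^2\le CM^{2r}m^{-4}$. The second claim
follows.
\end{proof}

\subsection{Translations in the central direction}

Let $z\in\KK^c$ with $\|z\|=R$. Let $\theta_k(\alpha)\in[-\frac12,\frac12)$
be congruent to $\Tr(\alpha\beta^kz)$ modulo one, and put
\[
e_k(\alpha)=\sum_{i=0}^dc_i\theta_{k+i}(\alpha).
\]
This is an integer, because $\sum_ic_i\beta^i=0$. Such integers are a
classical tool for Pisot and Salem numbers \cite{Salem}. Set $w=(d+1)r$ and
$L=\lceil3d\log R/\log M\rceil$.

\begin{lemma}\label{injective}
Among any $L+1$ consecutive integers there is a $k$ for which
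$\alpha\mapsto(e_k(\alpha),\dots,e_{k+w-1}(\alpha))$ is injective on
$\mathcal B$.
\end{lemma}

\begin{proof}
After multiplying $z$ by a power of $\beta$, suppose that injectivity fails
for each of $k=0,\dots,L$. For such a $k$ choose distinct
$\alpha,\alpha'\in\mathcal B$ with the same image, and put
$\alpha_k=\alpha-\alpha'$. The integers
\[
n_j=\Tr(\alpha_k\beta^jz)-\theta_j(\alpha)+\theta_j(\alpha'),
\qquad k\le j<k+w+d,
\]
satisfy $\sum_ic_in_{j+i}=0$ for $k\le j<k+w$. Since
$\beta^k,\dots,\beta^{k+d-1}$ is a basis of $\Lambda$, there is
$\lambda_k\in\Lambda^*$ with $n_j=\Tr(\lambda_k\beta^j)$ throughout this
range. Thus $|\Tr(\beta^j(\alpha_kz-\lambda_k))|<1$ for $k\le j<k+w+d$. As
the trace form is non-degenerate,
\begin{equation}\label{approx}
\|\beta^j(\alpha_kz-\lambda_k)\|\le C\qquad(k\le j\le k+w).
\end{equation}

For $k<L$ consider
\[
y=\alpha_{k+1}\lambda_k-\alpha_k\lambda_{k+1}
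=\alpha_k(\alpha_{k+1}z-\lambda_{k+1})-\alpha_{k+1}(\alpha_kz-\lambda_k).
\]
By \eqref{approx}, $\|\beta^jy\|\le CM^r$ for $j=k+1$ and for $j=k+w$. If
$y\ne0$, Lemma~\ref{liouville} gives $M^{w-1}\le CM^{dr}$, which is false
for large $r$. So $\lambda_k/\alpha_k$ does not depend on $k$. Multiplying
\eqref{approx} by $\alpha_0/\alpha_k$, and bounding $\|\alpha_k^{-1}\|$ by
Lemma~\ref{liouville}, we obtain
\[
\|\beta^k(\alpha_0z-\lambda_0)\|\le CM^{dr}\qquad(0\le k\le L).
\]

On the other hand, $cRM^{-(d-1)r}\le\|\beta^k\alpha_0z\|\le2RM^r$ for all
$k$. Since $M^r$ is at most a power of $\log R$, it follows that
$\lambda_0\ne0$ and that $\|\lambda_0\|,\|\beta^L\lambda_0\|\le R^2$.
Lemma~\ref{liouville} now gives $R^{3d}\le M^L\le CR^{2d}$, a
contradiction.
\end{proof}

\begin{lemma}\label{moves}
We have
$\displaystyle\sum_{k=0}^{m-r}\|\psi(\cdot-\beta^kz)-\psi\|_2^2
\ge\frac{cmr}{\log R}$.
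\end{lemma}

\begin{proof}
Let $k$ be given by Lemma~\ref{injective}, and let $I=[k,k+w+d-1]$. Given
$\eta>0$, call $\alpha\in\mathcal B$ \emph{quiet} if
$\sum_{j\in I}\theta_j(\alpha)^2\le\eta w$. A quiet $\alpha$ satisfies
\[
\sum_{j=k}^{k+w-1}|e_j(\alpha)|\le\sum_{j=k}^{k+w-1}e_j(\alpha)^2\le\eta'w,
\qquad\eta':=\Bigl(\sum_i|c_i|\Bigr)^2\eta.
\]
For any $t>0$, the number of vectors in $\ZZ^w$ of $\ell^1$-norm at most
$\eta'w$ is at most $(e^{t\eta'}\sum_{n\in\ZZ}e^{-t|n|})^w$. Choose $t$
large and then $\eta$ small, independently of $R$, so that this is at most
$e^{\sigma r}$. By injectivity there are at most $e^{\sigma r}$ quiet
$\alpha$. By Lemma~\ref{fourier}, the other elements of $\mathcal B$ carry
at least half of $\sum|\hat\psi(\alpha)|^2=1$.

Since $|e^{2\pi i\theta}-1|\ge4|\theta|$ for $|\theta|\le\frac12$,
Parseval's identity gives
\[
\sum_{j\in I}\|\psi(\cdot-\beta^jz)-\psi\|_2^2
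\ge16\sum_\alpha|\hat\psi(\alpha)|^2\sum_{j\in I}\theta_j(\alpha)^2
\ge8\eta w.
\]
Every interval of length $L+w+d$ contains such an $I$, and $[0,m-r]$
contains at least $cm/\log R$ disjoint intervals of that length.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{far}]
Let $z=x^c$. Fix $x'\in V$, put $\gamma=\beta^{-m}x'-x$, and suppose that
$A_m(\gamma)=e^{-\kappa}>0$. Choose $s$ at random with probability
$\rho(s)=e^\kappa\sqrt{P_m(s)P_m(s+\gamma)}$. Then choose words $a'$ and
$b'$ of length $m$ according to $\PP$ conditioned on $S_m=s$ and on
$S_m=s+\gamma$ respectively. Their relative entropies with respect to the
law of $m$ independent digits add up to
\[
\sum_s\rho(s)\log\frac{\rho(s)^2}{P_m(s)P_m(s+\gamma)}=2\kappa.
\]
Let $\kappa_k$ be the corresponding sum for the restrictions of $a'$ and
$b'$ to $[k+1,k+r]$. Relative entropy with respect to a product measure is
superadditive over disjoint blocks. Applying this to each residue class of
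$k$ modulo $r$, we get
\[
\sum_{k=0}^{m-r}\kappa_k\le2r\kappa.
\]

The words $a',b'$ define a path $(x_k)$ from $x$ to $x'$. Let
$U_k(a')=(\sum_{i=1}^ra'_{k+i}\beta^{-i})^u$, and similarly for $b'$. By
\eqref{block},
\[
U_k(b')-U_k(a')-\beta^kz
=-x_k+B\bigl(x_{k+r}^u+(x_k^c-\beta^kz)+x_k^s\bigr).
\]
Here $x_k\in\Lambda$, and the vector in brackets has norm at most $m$ by
Lemma~\ref{paths}. So \eqref{H2} gives
$\|\Psi[U_k(a')+\beta^kz]-\Psi[U_k(b')]\|_2\le C/m$. Using \eqref{H1} to
compare $\Psi[U_k(a')]$ and $\Psi[U_k(b')]$ with $\psi$, we find that
\[
\|\psi(\cdot-\beta^kz)-\psi\|_2^2\le3\kappa_k+Cm^{-2}.
\]
Summing over $k$ and applying Lemma~\ref{moves} gives
$cmr/\log R\le6r\kappa+C/m$. Hence $\kappa\ge cm/\log R$.

Finally, $A_m(\gamma)>0$ implies $\|x'-\beta^mz\|\le m$, which leaves at
most $Cm^d$ choices of $x'$. This factor is absorbed, since
$\log m=o(m/\log R)$.
\end{proof}

\section{Returns to the Origin and the Rate of Convergence}\label{sec:meet}

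In this section we assume that either $l=0$ or $H<\log M$. Let
$2\le n\le N$. Choose a word $a$ of length $N$ according to $\PP$, and then
choose $b$ according to $\PP$ conditioned on $S_N(b)=S_N(a)$. The joint law
is
\[
\Pr(a,b)=\frac{\PP(a)\PP(b)}{P_N(S_N(a))}\qquad
\text{when }S_N(a)=S_N(b),
\]
and both marginals are $\PP$. Let $x_k=\beta^k(S_k(b)-S_k(a))\in V$.

\begin{lemma}\label{tight}
There is a finite set $F\subset V$ such that
\[
\Pr\bigl(\#\{1\le k\le n:x_k\notin F\}>n/100\bigr)\le Ce^{-cn/\log n}.
\]
If $l=0$, we can take $F=V$ and the probability is zero.
\end{lemma}

\begin{proof}
Let $l>0$. An \emph{excursion} is a maximal interval $J\subset[1,n]$ of
times at which $x_k\notin V_{R_0}$. Suppose that $J$ starts at $i$ and has
$\tau$ elements. Then $x_i\in V_{R_0+1}$, and $x_k\in V_{R_0+\tau}$ for all
$k\in J$. Call $J$ \emph{long} if $\tau\ge\tau_0$, where $\tau_0$ is a
large constant. On a long excursion, $\|x_k^c\|\le\tau^2$ and
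$m(x_k)\le\tau/2-1$.

For a long excursion put $k_0=i$ and $k_{j+1}=k_j+m(x_{k_j})$, stopping as
soon as $k_j\ge i+\tau/2$. All these times lie in $J$. We call the sequence
$(x_{k_j})$ the \emph{skeleton} of $J$. Its \emph{weight} is the product of
the numbers $A_m(\beta^{-m}x_{k_{j+1}}-x_{k_j})$, where $m=m(x_{k_j})$.

By Proposition~\ref{far}, if we multiply each factor by
$e^{\delta m/(2\log\tau)}$, then its sum over the next state is at most
one. The steps of a skeleton have total length at least $\tau/2$. So the
weights of all possible skeletons of a given interval $J$ add up to at most
\[
\omega(\tau):=|V_{R_0+1}|\,e^{-\delta\tau/(4\log\tau)}.
\]

If $Y,Y'$ have the same discrete law $\rho$ on an abelian group, then
\[
\Pr(Y'=Y+\gamma)\le\sum_s\min\{\rho(s),\rho(s+\gamma)\}
\le\sum_s\sqrt{\rho(s)\rho(s+\gamma)},
\]
and the last sum factorises when $\rho$ is a product. Apply this to the
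vectors of block sums of $a$ and of $b$, using \eqref{block}. It shows that
prescribed skeletons on disjoint intervals occur with probability at most
the product of their weights. Hence given intervals $J_1,\dots,J_t$, all
distinct, are long excursions with probability at most
$\prod_j\omega(|J_j|)$.

Let $\mathcal L$ be the total length of the long excursions, and let
$s=\delta/(8\log n)$. Write
\[
e^{s\mathcal L}=\prod_J\bigl(1+(e^{s|J|}-1)
\mathbf 1_{\{J\text{ is a long excursion}\}}\bigr)
\]
and expand the product. This gives
\[
\EE e^{s\mathcal L}
\le\exp\Bigl(n\sum_{\tau=\tau_0}^n(e^{s\tau}-1)\omega(\tau)\Bigr)
\le\exp\Bigl(ns|V_{R_0+1}|\sum_{\tau\ge\tau_0}\tau
e^{-\delta\tau/(8\log\tau)}\Bigr).
\]
If $\tau_0$ is large enough, this is at most $e^{ns/200}$. Then
$\Pr(\mathcal L>n/100)\le e^{-ns/200}$. Outside the long excursions, $x_k$
lies in $F=V_{R_0+\tau_0}$.
\end{proof}

We remove from $F$ every point which lies on no path from $0$ to $0$. This
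does not affect Lemma~\ref{tight}.

Call a word $u$ of length $2T$ \emph{good} if the following holds. Whenever
$y_0,\dots,y_{2T}$ is a path along $u$ with $y_k\notin F$ for at most $T/2$
of the times $k\in[1,2T]$, there is a path along $u$ with the same
endpoints which is at $0$ at time $T$.

\begin{lemma}\label{sync}
The $\PP$-probability that a word of length $2T$ is good tends to one as
$T\to\infty$.
\end{lemma}

\begin{proof}
Every path is a path along some word, and the constant path $0$ is a path
along every word. So there is a $t$ such that for each $y\in F$, some word
$w_y$ of length $t$ carries a path from $y$ to $0$.

Fix $k\le T$ and $y\in F$. For $k\le j\le T$ let $E_j$ be the set of
endpoints of paths from $y$ along $u_{k+1}\cdots u_j$. It depends only on
the digits up to time $j$. Whenever $E_j$ meets $F$, pick a point $y'$ of
the intersection by a fixed rule. With conditional probability at least
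$q^t$, the next $t$ digits form $w_{y'}$. If they do, then $0$ belongs to
$E_{j+t}$ and to all later sets.

Make such trials at successive stopping times at least $t$ apart. We see
that the probability that $E_j$ meets $F$ for at least $T/2$ values of $j$,
and yet $0\notin E_T$, is at most $(1-q^t)^{T/(2t)-1}$. The sum of these
bounds over $k$ and $y$ tends to zero.

Outside this exceptional event, any path as in the definition can be
followed until its first visit to $F$ in $[1,T]$, and then continued to $0$
at time $T$. The same argument with time reversed, using paths from $0$ to
the points of $F$, joins $0$ at time $T$ to $y_{2T}$.
\end{proof}

\begin{prop}\label{meet}
The probability that $x_k\ne0$ for all $1\le k\le n$ is at most
$Ce^{-cn/\log n}$. If $l=0$, it is at most $Ce^{-cn}$.
\end{prop}

\begin{proof}
Fix $T$ such that a word of length $2T$ is good with probability at least
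$3/4$. Let $n$ be large, and consider the first $n'=\lfloor n/(2T)\rfloor$
blocks of length $2T$. Call a block \emph{open} if some path along the
digits of $a$ in that block joins the values of $x$ at its two ends and is
at $0$ at its midpoint.

Except with probability $e^{-cn}$, the word $a$ is good on at least $n'/2$
blocks. Except on the event in Lemma~\ref{tight}, at most
$n/(50T)\le n'/4$ blocks contain more than $T/2$ times with $x_k\notin F$.
So outside these two events, at least $n'/4$ blocks are open.

Now condition on $a$ and on $x_{2Tj}$ for $j\le n'$. This determines which
blocks are open. The blocks of $b$ are conditionally independent, and each
has law $\PP$ conditioned on its sum. In an open block, $x$ is therefore at
$0$ at the midpoint with conditional probability at least $q^{2T}$. If at
least $n'/4$ blocks are open, the conditional probability that this never
happens is at most $(1-q^{2T})^{n'/4}$.
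\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} and of part 1 of
Theorem~\ref{thm2}]
Let $\tau$ be the first $k\ge1$ with $x_k=0$, and let $\eta=\Pr(\tau>n)$.
Exchanging the first $\tau$ digits of $a$ and $b$ is an involution which
preserves $\Pr$ and $\tau$. On the event $\tau\le n$ it also preserves
$S_n(a)$ and $S_N(a)$, and it changes the sign of $a_1-b_1$. So for every
function $f$ with $|f|\le1$,
\[
\bigl|\EE\bigl[(a_1-b_1)f(S_n(a),S_N(a))\bigr]\bigr|\le\eta.
\]
Given $S_n(a)$ and $S_N(a)$, the conditional mean of $a_1$ is
$\EE[a_1\mid S_n]$, and that of $b_1$ is $\EE[a_1\mid S_N]$. Hence
\[
\EE\bigl|\EE[a_1\mid S_n]-\EE[a_1\mid S_N]\bigr|\le\eta.
\]
The binary entropy function is H\"older continuous with exponent $1/2$, so
Lemma~\ref{entropy} and Jensen's inequality give
\[
h_n-h_N=\Ent(a_1\mid S_N)-\Ent(a_1\mid S_n)\le C\sqrt\eta.
\]
By Proposition~\ref{meet}, letting $N\to\infty$, we obtain
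$0\le h_n-H\le Ce^{-cn/\log n}$. If $l=0$, the bound is $Ce^{-cn}$. Summing
over $n$ proves part 1 of Theorem~\ref{thm2}, with $D=\sum_k(h_k-H)$.

This also proves the first bound of Theorem~\ref{thm1} when $H<\log M$. If
$H=\log M$, then $\min\{h_n,\log M\}=H$ exactly. The second bound follows
from the first, by \eqref{hochman} and the inequality $\beta\le M$.
\end{proof}

\begin{example}\label{golden}
Let $\beta$ be the golden ratio and let $n$ be even. The words $10^n$ and
$(01)^{n/2}1$ both have sum $\beta^{-1}$. Given $S_{n+1}=\beta^{-1}$, the
events $a_1=1$ and $a_{n+1}=1$ are disjoint, and each has probability at
least $q^{n+1}$. By Lemma~\ref{entropy}, $h_n-h_{n+1}$ is the conditional
mutual information of $a_1$ and $a_{n+1}$ given $S_{n+1}$. Pinsker's
inequality therefore gives
\[
h_n-H\ge h_n-h_{n+1}\ge q^{5(n+1)}.
\]
So the convergence need not be faster than exponential.
\end{example}

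\section{The Case of Maximal Entropy}\label{sec:max}

We now assume that $H=\log M$, and prove that $D_n\to\infty$.

We may suppose that no quotient of two distinct conjugates of $\beta$ is a
root of unity. Indeed, let $\Bbbk$ be a field of least degree among the
fields $\QQ(\beta^k)$, $k\ge1$, and let $r=[\QQ(\beta):\Bbbk]$. All
conjugates of $\beta$ over the real field $\Bbbk$ have modulus $\beta$, so
taking the norm gives $\beta^r\in\Bbbk$. By minimality, every positive
power of $\beta^r$ generates $\Bbbk$, so $\beta^r$ has the required
property. The numbers $1,\beta,\dots,\beta^{r-1}$ are linearly independent
over $\Bbbk$, and hence $H_{rn}(\beta)=rH_n(\beta^r)$. Also
$M_\beta=M_{\beta^r}$. As $D_n$ is monotone, it suffices to treat
$\beta^r$.

\subsection{An invariant measure}

Let $\Sigma=\{0,1\}^\ZZ$, and let $\tilde\Sigma$ be the set of integer
sequences with all but finitely many terms in $\{0,1\}$. Finitely supported
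integer sequences $\epsilon$ act on $\tilde\Sigma$ by addition. Let $\cX$
be the $\sigma$-algebra of Borel sets which are invariant under all
$\epsilon$ with $\sum\epsilon_i\beta^{-i}=0$. Then $\Lambda$ acts on $\cX$.
We write $A+\gamma$ for this action, and $T_\gamma f(x)=f(x-\gamma)$.

Let $X\in\cX$ be the smallest such invariant set containing $\Sigma$. The
translates of $X$ cover $\tilde\Sigma$. On $\Sigma$, the $\sigma$-algebra
$\cX$ is the intersection, over finite intervals $I$, of the decreasing
family
\[
\cX_I=\sigma\bigl(S_I,(a_i)_{i\notin I}\bigr).
\]
We will show that $\cX$ is trivial for $\PP$.

\begin{lemma}\label{flat}
For almost every $a\in\Sigma$, and every $b\in\Sigma$ which differs from
$a$ in finitely many places,
\[
P_I(S_I(b))/P_I(S_I(a))\to1\qquad\text{as }I=[-n,n],\ n\to\infty.
\]
\end{lemma}

\begin{proof}
For an interval $I\ni0$ let
\[
F_I=\log\bigl(M^{|I|}P_I(S_I)\bigr),\qquad
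J_I=\log\frac{P_{I\setminus\{0\}}(S_{I\setminus\{0\}})}{P_I(S_I)}.
\]
Then $F_I+J_I$ does not depend on $a_0$. Also $e^{J_I}$ is the conditional
probability of the observed digit $a_0$ given $\cX_I$, divided by its
unconditional probability. Thus $J_I\le\log(1/q)$ and
$\PP(J_I<-t)\le Ce^{-t}$. By reverse martingale convergence, $J_I$ converges
almost surely and in $L^1$ along every sequence of intervals increasing to
$\ZZ$. The limit $J$ is the corresponding quantity for $\cX$, so it does
not depend on the sequence.

For a finite set $A\ni0$ let $\chi_A=\prod_{i\in A}(a_i-\EE a_i)$. If
$I\supset A$, then $\EE F_I\chi_A=-\EE J_I\chi_A$. Put $F_n=F_{[1,n]}$, and
let $Z_n$ be the sum of the $\chi_{A+k}$ with $A+k\subset[1,n]$. By
stationarity,
\[
\tfrac1n\EE F_nZ_n\to-\EE J\chi_A.
\]

By \eqref{count}, $\PP(F_n<-t)\le Cn^le^{-t}$. Since
$\EE F_n=n\log M-H_n=-D_n\le0$, it follows that $\EE|F_n|\le C\log n$ for
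$n\ge2$. We also have $|F_n|,|Z_n|\le Cn$. Splitting $Z_n$ into boundedly
many sums of independent terms, Hoeffding's inequality gives
$\PP(|Z_n|>n^{2/3})\le Ce^{-cn^{1/3}}$. Hence $\EE F_nZ_n=o(n)$.

So $\EE J\chi_A=0$ for every finite $A\ni0$, which means that $J$ does not
depend on $a_0$. If $b$ differs from $a$ only at $0$, the ratio in the
lemma is $e^{J_I(a)-J_I(b)}$, and it tends to one almost surely. The
general case follows by stationarity, changing one digit at a time, since
such changes preserve null sets.
\end{proof}

\begin{lemma}\label{measure}
There is a $\sigma$-finite, $\Lambda$-invariant measure $\mu$ on $\cX$
which agrees with $\PP$ on the subsets of $X$. If $f\in L^2(\mu)$ and
$T_\gamma f=\xi(\gamma)f$ for all $\gamma$, where $\xi$ is a character of
finite order, then $f$ is constant.
\end{lemma}

\begin{proof}
Suppose that $A\in\cX$ and that $A$ and $A+\gamma$ both lie in $X$. For
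$I=[-n,n]$, the sets
\[
A_I=\{a\in A\cap\Sigma:P_I(S_I(a)+\gamma)>0\}\in\cX_I
\]
increase to $A\cap\Sigma$. Consider the $b\in\Sigma$ which agree outside
$I$ with some $a\in A_I$ and have $S_I(b)=S_I(a)+\gamma$. They all lie in
$A+\gamma$, so
\[
\PP(A+\gamma)\ge\int_{A_I}\frac{P_I(S_I+\gamma)}{P_I(S_I)}\,d\PP.
\]
Lemma~\ref{flat} and Fatou's lemma give $\PP(A+\gamma)\ge\PP(A)$, and
equality holds by symmetry. Thus the translates of $\PP$ to the countably
many sets $X+\gamma$ agree on overlaps. Together they define $\mu$.

A $\Lambda$-invariant function is constant, by Kolmogorov's zero-one law.
So if $f$ is a non-zero eigenfunction, then $|f|$ is a non-zero constant.
On $\Sigma$, changing the $k$th digit from $1$ to $0$ multiplies $f$ by
$\xi(\beta^{-k})$. For any function in $L^2(\PP)$, the effect of changing
the $k$th digit tends to zero in norm as $k\to\infty$. Hence
$\xi(\beta^{-k})\to1$. This sequence is periodic, because $\xi$ has finite
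order and $\beta$ is a unit. So $\xi$ is trivial and $f$ is constant.
\end{proof}

For a word $u$ indexed by $I$, let $g_u$ be the $\mu$-density of the
restriction to $\cX$ of $\PP(\,\cdot\mid a_I=u)$. It vanishes outside $X$,
and on $X$ it is a multiple of $\PP(a_I=u\mid\cX)$. Write $g_I$ when $u$ is
the zero word. The invariance of $\mu$ gives $g_u=T_{S_I(u)}g_I$, and
therefore
\begin{equation}\label{refine}
\mathbf 1_X=\prod_{k\in I}\bigl(p+(1-p)T_{\beta^{-k}}\bigr)g_I.
\end{equation}
The $g_u$ span a dense subspace of $L^2(X,\mu)$. So the translates of the
$g_I$ span a dense subspace of $L^2(\mu)$.

\begin{lemma}\label{line}
There is a set $Y\subset X$ in $\cX$, of positive measure, with $Y+1=Y$ up
to a null set.
\end{lemma}

\begin{proof}
With $g=g_{\{0\}}$, equation \eqref{refine} reads
\[
\mathbf 1_X(x)=pg(x)+(1-p)g(x-1).
\]
Let $p>1/2$. If $x\in X$ and $x+1\notin X$, then $g(x)=0$ and so
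$g(x-1)=1/(1-p)$. This contradicts $pg\le1$. Hence $X+1\subset X$ up to a
null set, and since $\mu(X)=1$ we can take $Y=X$. The case $p<1/2$ is
symmetric.

Let $p=1/2$. Then $g(x)+g(x-1)\in\{0,2\}$, so $Y=\{0<g<2\}$ is invariant.
Since $M$ is an algebraic unit, $H=\log M\ne\log2$. So there are two words
$u,v$ with the same sum, which we may index so that $u_0=0$ and $v_0=1$.
Then $g_u=g_v$. Where this density is positive, both $g(x)$ and $g(x-1)$
are positive. Hence $\mu(Y)>0$.
\end{proof}

\subsection{The spectrum of the action}

Let $\varpi$ be the spectral measure of $\mathbf 1_X$ on the dual group of
$\Lambda$. Its Fourier coefficients
$\mu(X\cap(X+\gamma))=\PP(X+\gamma)$ are unchanged when $\gamma$ is
multiplied by $\beta$, because $\PP$ is shift-invariant. So $\varpi$ is
invariant under the automorphism dual to multiplication by $\beta$.

\begin{lemma}\label{torsion}
Let $0\ne\gamma\in\Lambda$. Then $\varpi$-almost every character $\xi$ with
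$\xi(\gamma)=1$ has finite order.
\end{lemma}

\begin{proof}
By Poincar\'e recurrence, almost every such $\xi$ satisfies
$\xi(\gamma\beta^k)=1$ for infinitely many $k\ge0$. No quotient of distinct
conjugates of $\beta$ is a root of unity. So the Skolem--Mahler--Lech
theorem \cite{Lech} says that for $0\ne\alpha\in\QQ(\beta)$, the equation
$\Tr(\alpha\beta^k)=0$ has only finitely many solutions $k\ge0$. Hence any
infinite set of the numbers $\gamma\beta^k$ spans $\QQ(\beta)$ over $\QQ$,
and the kernel of $\xi$ has finite index.
\end{proof}

\begin{prop}\label{trivial}
The $\sigma$-algebra $\cX$ is trivial for $\PP$.
\end{prop}

\begin{proof}
Otherwise $L^2(\mu)$ contains a non-constant function. As $\Lambda$ is
finitely generated, there is a subgroup $\Gamma$ which is maximal among
those fixing some non-constant $f\in L^2(\mu)$. The spectral measure of $f$
is carried by the annihilator $\Gamma^\perp$.

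We claim that $\varpi$-almost every element of $\Gamma^\perp$ has finite
order. If $\Gamma\ne\{0\}$, this follows from Lemma~\ref{torsion}. If
$\Gamma=\{0\}$, then by maximality the function $\mathbf 1_Y$ from
Lemma~\ref{line} is constant. Then $\mathbf 1_X$ is constant too, and
$\varpi$ is concentrated on the trivial character.

Let $\mathcal N_k=\{\xi:\xi(\beta^{-k})=-1\}$ and
$\mathcal N=\bigcup_k\mathcal N_k$. Outside $\mathcal N$, none of the
numbers $p+(1-p)\xi(\beta^{-k})$ vanishes. By \eqref{refine}, the spectral
measure of $g_I$ is therefore absolutely continuous with respect to
$\varpi$ outside $\mathcal N$. By density, the same holds for $f$.

If the spectral measure of $f$ gave no mass to $\mathcal N$, it would be
carried by the countable set of characters of finite order. Then $f$ would
be a sum of eigenfunctions for these characters, and so constant by
Lemma~\ref{measure}. Hence the spectral projection $f'$ of $f$ to some
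$\mathcal N_k$ is non-zero. It is fixed by $\Gamma$ and satisfies
$T_{\beta^{-k}}f'=-f'$. Passing to its real or imaginary part, we may take
$f'$ to be real.

The group $\Gamma+\ZZ\beta^{-k}$ is strictly larger than $\Gamma$, and it
fixes $|f'|$. So $|f'|$ is a non-zero constant. For every $\gamma$ the same
group fixes $f'\cdot T_\gamma f'\in L^2(\mu)$, which is therefore constant
as well. Thus $T_\gamma f'=\pm f'$ for every $\gamma$. So $f'$ is a
non-constant eigenfunction for a character of order two, contrary to
Lemma~\ref{measure}.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm2}]
Fix $m$ and let $I=[1-n,m+n]$. Splitting $I$ into intervals of lengths $n$,
$m$ and $n$, we get
\[
\Ent(S_m\mid\cX_I)=\Ent(S_m\mid S_I)\le2H_n+H_m-H_{2n+m}
=2D_n+D_m-D_{2n+m}\le2D_n.
\]
By Proposition~\ref{trivial} and reverse martingale convergence, the left
hand side tends to $H_m$ as $n\to\infty$. So
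$2\lim_nD_n\ge H_m\ge m\log M$ for every $m$, and $D_n\to\infty$.
\end{proof}

\section{Further Comments and Questions}

\begin{enumerate}
\item For hyperbolic units, Section~\ref{sec:meet} shows that $D_n$ is
bounded without assuming $H<\log M$. Together with Section~\ref{sec:max},
this gives another proof of the strict inequality of \cite{BV}.

\item We do not know whether the second case of Theorem~\ref{thm2} ever
occurs. If it does, $H_n-nH$ tends to infinity and is at most
$\frac l2\log n+O(1)$. We have not determined its order of growth.

\item Can the factor $\log n$ be removed from the exponent when $l>0$? It
comes from the length $L$ in Lemma~\ref{injective}, and reflects the fact
that a path at distance $R$ from the origin may go on the order of
$\log R$ steps without the two words differing.

\item For $l>0$, the constants in Theorems~\ref{thm1} and~\ref{thm2} depend
on the gap $\log M-H$ and on the lengths of the connecting paths in
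Lemma~\ref{sync}. We have no effective bound for either, so certified
computations still need an explicit estimate such as Theorem~\ref{thm3}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AFKP} S.~Akiyama, D.-J.~Feng, T.~Kempton and T.~Persson, On the
Hausdorff dimension of Bernoulli convolutions, \emph{Int. Math. Res. Not.}
(2020); arXiv:1801.07118.

\bibitem{BV} E.~Breuillard and P.~P.~Varj\'u, Entropy of Bernoulli
convolutions and uniform exponential growth for linear groups,
\emph{J. Anal. Math.} 140 (2020), 443--481.

\bibitem{CFMZ} G.~Cheng, X.~Fang, X.~Ma and H.~Zhang, Strict
Hausdorff-dimension drop for quartic Salem Bernoulli convolutions,
arXiv:2610.12072.

\bibitem{Erdos} P.~Erd\H os, On a family of symmetric Bernoulli
convolutions, \emph{Amer. J. Math.} 61 (1939), 974--976.

\bibitem{FF} D.-J.~Feng and Z.~Feng, Estimates on the dimension of
self-similar measures with overlaps, arXiv:2103.01700.

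\bibitem{Garsia62} A.~M.~Garsia, Arithmetic properties of Bernoulli
convolutions, \emph{Trans. Amer. Math. Soc.} 102 (1962), 409--432.

\bibitem{Garsia63} A.~M.~Garsia, Entropy and singularity of infinite
convolutions, \emph{Pacific J. Math.} 13 (1963), 1159--1169.

\bibitem{HKPS} K.~G.~Hare, T.~Kempton, T.~Persson and N.~Sidorov, Computing
Garsia entropy for Bernoulli convolutions with algebraic parameters,
arXiv:1912.10987.

\bibitem{Hochman} M.~Hochman, On self-similar sets with overlaps and
inverse theorems for entropy, \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{Kaijser} T.~Kaijser, A limit theorem for partially observed Markov
chains, \emph{Ann. Probab.} 3 (1975), 677--696.

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik, Random walks on discrete
groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983), 457--490.

\bibitem{KPV} V.~Kleptsyn, M.~Pollicott and P.~Vytnova, Uniform lower
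bounds on the dimension of Bernoulli convolutions, \emph{Adv. Math.} 395
(2022).

\bibitem{Lacoin} H.~Lacoin, New bounds for the free energy of directed
polymers in dimension $1+1$ and $1+2$, \emph{Comm. Math. Phys.} 294 (2010),
471--503.

\bibitem{Lech} C.~Lech, A note on recurring series, \emph{Ark. Mat.} 2
(1953), 417--421.

\bibitem{LS} E.~Lindenstrauss and K.~Schmidt, Invariant sets and measures
of nonexpansive group automorphisms, \emph{Israel J. Math.} 144 (2004),
29--60.

\bibitem{OpenAI} OpenAI, Arithmetic classification and non-Pisot
singularity for Bernoulli convolutions, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem{Salem} R.~Salem, \emph{Algebraic Numbers and Fourier Analysis},
Heath, 1963.

\bibitem{Varju} P.~P.~Varj\'u, On the dimension of Bernoulli convolutions
for all transcendental parameters, \emph{Ann. of Math.} 189 (2019),
1001--1011.

\bibitem{Survey} P.~P.~Varj\'u, Entropy rates in the dimension theory of
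self-similar measures, arXiv:2509.22042.

\end{thebibliography}

\end{document}
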